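# Slopes of halfspaces: a short proof of Hagen's theorems on cubulated crystallographic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagen proved that a CAT(0) cube complex with a proper cocompact action of a virtually $\mathbb Z^n$ group has a hyperoctahedron as its simplicial boundary. He also proved that a crystallographic group is cocompactly cubulated if and only if it is hyperoctahedral. We prove both theorems from three basic facts about halfspaces. The translates of an essential halfspace form a chain, and shifting along this chain defines a linear functional on the translation group. The Helly property shows that these functionals form a basis up to sign.

## 1. Introduction

Let $G$ be virtually $\mathbb Z^n$, with $n\ge1$, and let $T\cong\mathbb Z^n$ be a normal subgroup of finite index. Conjugation gives a representation of $G$ on $T\otimes\mathbb R$, which up to isomorphism does not depend on $T$. For a crystallographic group this is the linear action of the point group. Call $G$ *hyperoctahedral* if, in some basis, this representation takes values in the group $O(n,\mathbb Z)$ of signed permutation matrices.

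The *hyperoctahedron* $Q_n$ is the simplicial complex with vertices $\pm e_1,\dots,\pm e_n$ whose simplices are the nonempty sets containing no opposite pair. All actions on cube complexes are by cubical automorphisms.

**Theorem A** (Hagen [H14]). *If a virtually $\mathbb Z^n$ group acts properly and cocompactly on a CAT(0) cube complex $X$, then the simplicial boundary $\partial_\triangle X$ is isomorphic to $Q_n$.*

**Theorem B** (Hagen [H14]; Wise [W] for (1)⇔(3)). *For a virtually $\mathbb Z^n$ group $G$, and in particular for an $n$-dimensional crystallographic group, the following are equivalent.*

1. *$G$ acts properly and cocompactly on a CAT(0) cube complex.*
2. *$G$ is hyperoctahedral.*
3. *$G$ acts properly and cocompactly on the standard cubing of $\mathbb R^n$.*

### Previous proofs

Hagen proves Theorem A by induction on $n$, using hyperplane carriers, constructions of rays and disc diagrams. He obtains (1)⇒(2) by comparing the action on the boundary with the Euclidean action. He also sketches a proof of Theorem A from the rank rigidity theorem of Caprace and Sageev [CS].

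The shortest earlier route to Theorem B that I know is Wise's, through the Flat Torus Theorem [W, Lemma 16.12]. Wise and Woodhouse [WW] develop it in greater generality. One finds an invariant flat for the CAT(0) metric and sorts the traces of hyperplanes on it into parallelism classes. One then splits the dual cube complex as a product and uses cocompactness to count the factors. To reach Theorem A this way, one must also compute the boundary of a product of quasilines and compare it with the boundary of $X$.

The implication (1)⇒(2) also follows from more general theorems. These are due to Hoda [Ho] for Helly groups, Petyt and Spriano [PS] for hierarchically hyperbolic crystallographic groups, and Cashen, Chu and Tao [CCT] for groups with a coarsely equivariant coarse median.

### What is new

The contribution is the proof. Both theorems follow from Proposition 3, which takes about a page to prove. Three changes make this possible.

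- The coordinate directions are read from the inclusion order on halfspaces. No CAT(0) metric, flat or axis is needed.
- One application of the Helly property shows that the directions are independent. This replaces the dual cube complex, its product decomposition and the count of factors.
- Geodesic rays are classified directly in $X$, with no induction on $n$, no passage to a core, and no earlier theorem about simplicial boundaries.

Several ingredients are familiar. The plan of finding exactly $n$ directions of hyperplanes is Wise's. The terms deep, shallow and essential follow [CS]. Passing to $(\dim X)!$-th powers is a standard device; see [Ha, §2] and compare [WW, §2]. Our slopes are instances of the transfer characters in Caprace's appendix to [CFI]. The implication (2)⇒(3) uses classical averaging.

## 2. Three facts about halfspaces

We use the graph metric $d$ on the vertices of a CAT(0) cube complex $X$. Each hyperplane partitions the vertices into two nonempty *halfspaces* $h$ and $h^*$. Two halfspaces $h,k$, or their hyperplanes, *cross* if the four sets $h\cap k$, $h\cap k^*$, $h^*\cap k$, $h^*\cap k^*$ are nonempty. We use only the following facts [S, C].

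**(F1)** The distance $d(x,y)$ is the number of hyperplanes separating $x$ from $y$. An edge path is geodesic if and only if it crosses no hyperplane twice.

**(F2)** Any three vertices have a *median*: a vertex lying in every halfspace that contains at least two of them.

**(F3)** A family of pairwise crossing hyperplanes has at most $\dim X$ members.

Fact (F2) gives the *Helly property*: finitely many pairwise intersecting halfspaces have a common vertex. Indeed, given three or more, choose by induction a vertex $x_i$ lying in all except possibly the $i$-th, for $i=1,2,3$. The median of $x_1,x_2,x_3$ lies in all of them.

## 3. Slopes

Let a virtually $\mathbb Z^n$ group $G$ act properly and cocompactly on $X$. Then $X$ is locally finite and has finite dimension $D$. Choose a normal subgroup $T_0\cong\mathbb Z^n$ of finite index and put
$$T=\{s^{D!}:s\in T_0\}.$$
This is again a normal copy of $\mathbb Z^n$ of finite index, so it has finitely many orbits of vertices and of halfspaces. A *translate* means an image under an element of $T$.

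Call a halfspace *deep* if every finite set of vertices lies in one of its translates, and *shallow* otherwise. Call $h$, or its hyperplane, *essential* if both $h$ and $h^*$ are deep. These notions are $G$-invariant because $T$ is normal.

Fix a vertex $o$. Also fix a finite set $K$ of vertices that meets every $T$-orbit of vertices and is contained in no shallow halfspace. Such a set exists: each of the finitely many orbits of shallow halfspaces has a finite set contained in none of its members, and we include these sets in $K$.

**Lemma 1.** *There is a constant $M$ such that any two vertices are separated by at most $M$ inessential hyperplanes.*

*Proof.* If a shallow halfspace meets $K$, its hyperplane separates two vertices of $K$. So only finitely many shallow halfspaces meet $K$, say $M_0$. By translation, every vertex lies in at most $M_0$ shallow halfspaces. An inessential hyperplane separating $x$ from $y$ has a shallow side, and this side contains $x$ or $y$. Take $M=2M_0$. ∎

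**Lemma 2.** *The translates of an essential halfspace $h$ form a chain*
$$\cdots\supsetneq h_{-1}\supsetneq h_0=h\supsetneq h_1\supsetneq\cdots.$$

*Proof.* Let $t=s^{D!}$ with $s\in T_0$. By (F3), two of $h,sh,\dots,s^Dh$ do not cross. So $h$ and $s^ih$ do not cross for some $1\le i\le D$.

Since $h$ is deep, it contains $uo$ and $us^{-i}o$ for some $u\in T$. As $u$ and $s$ commute, $uo\in h\cap s^ih$. Likewise $h^*\cap s^ih^*\neq\emptyset$. One of the other two intersections must therefore be empty, so $s^ih\subseteq h$ or $s^ih\supseteq h$. Since $t$ is a power of $s^i$, we get $th\subseteq h$ or $th\supseteq h$.

Thus the translates of $h$ are totally ordered by inclusion. There is more than one, since some translate contains a vertex of $h^*$. As $T$ permutes them transitively, none is largest or smallest. By (F1), only finitely many lie between any two. ∎

The group $T$ preserves the order of this chain, so it acts by shifts:
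$$t\,h_i=h_{i+\varphi_h(t)}.$$
This defines a surjective homomorphism $\varphi_h:T\to\mathbb Z$, the **slope** of $h$. It has three properties.

**(S1)** If $x\in h$ and $\varphi_h(t)\ge0$, then $tx\in h$. If $x\notin h$ and $\varphi_h(t)\le0$, then $tx\notin h$.

**(S2)** If $\varphi_h(t)>0$, then $t^mo\in h$ for all large $m$.

**(S3)** We have $\varphi_{h^*}=-\varphi_h$, and $\varphi_{gh}(t)=\varphi_h(g^{-1}tg)$ for all $g\in G$.

Properties (S1) and (S3) are immediate from the definition. For (S2), the vertex $o$ lies in some $h_i$ because $h$ is deep, and then $t^mo\in h_{i+m\varphi_h(t)}$.

Let $\Phi$ be the set of all slopes. By (S3), translates have equal slopes, so $\Phi$ is finite. It is also invariant under negation and under $G$.

**Proposition 3.** *We have $\Phi=\{\pm\varphi_1,\dots,\pm\varphi_n\}$ for some basis $\varphi_1,\dots,\varphi_n$ of $\operatorname{Hom}(T,\mathbb Q)$.*

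*Proof.* Choose one slope from each opposite pair, and call these $\varphi_1,\dots,\varphi_N$.

*They span.* Otherwise all slopes vanish on some $t\ne1$. This $t$ preserves every essential halfspace, so no essential hyperplane separates $o$ from $t^mo$. By Lemma 1, $d(o,t^mo)\le M$ for all $m$, contradicting properness.

*They are independent.* Suppose that $\sum a_i\varphi_i=0$. After replacing some $\varphi_i$ by their negatives, we may assume that all $a_i\ge0$. For each $i$ choose a halfspace $k_i$ of slope $\varphi_i$. Since $k_i^*$ is deep, we may translate $k_i$ to be disjoint from $K$.

For $i\ne j$, the slopes $\varphi_i$ and $\varphi_j$ are not proportional, since both map onto $\mathbb Z$ and $\varphi_i\ne\pm\varphi_j$. So both are positive on some element of $T$, and (S2) gives $k_i\cap k_j\neq\emptyset$.

By the Helly property, the $k_i$ have a common vertex. Write it as $tx$ with $t\in T$ and $x\in K$. Since $x\notin k_i$ and $tx\in k_i$, property (S1) gives $\varphi_i(t)>0$ for every $i$. Evaluating $\sum a_i\varphi_i=0$ at $t$ shows that all $a_i$ vanish. ∎

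## 4. Proof of Theorem B

**(1)⇒(2).** By (S3) and Proposition 3, $G$ permutes $\varphi_1,\dots,\varphi_n$ up to sign. It therefore permutes the dual basis of $T\otimes\mathbb R$ up to sign.

**(2)⇒(3).** Let $T\cong\mathbb Z^n$ be any normal subgroup of finite index. We are given a homomorphism $\iota:G\to O(n,\mathbb Z)$ and a linear isomorphism $A:T\otimes\mathbb R\to\mathbb R^n$ such that
$$A(gtg^{-1})=\iota(g)A(t)\qquad(g\in G,\ t\in T).$$
In a basis of $T$, these are homogeneous linear equations with integer coefficients in the entries of $A$. Rational solutions are dense among real solutions, and invertibility is an open condition. So we may take $A$ to be rational and then, after scaling, integral.

Let $R$ be a set of coset representatives for $T$ in $G$. Write each $g\in G$ as $\tau(g)\bar g$, with $\tau(g)\in T$ and $\bar g\in R$, and put
$$c(g)=\sum_{r\in R}A(\tau(gr))\in\mathbb Z^n.$$
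For $g,g'\in G$ we have
$$\tau(gg'r)=\big(g\,\tau(g'r)\,g^{-1}\big)\;\tau\big(g\,\overline{g'r}\big).$$
The map $r\mapsto\overline{g'r}$ permutes $R$, so applying $A$ and summing gives $c(gg')=\iota(g)c(g')+c(g)$. Hence
$$g\cdot v=\iota(g)v+c(g)$$
defines an action of $G$ on the standard cubing of $\mathbb R^n$. Each $t\in T$ acts as translation by $|R|A(t)$. Thus $T$ acts properly and cocompactly, and so does $G$.

**(3)⇒(1).** The standard cubing is a CAT(0) cube complex. ∎

## 5. Proof of Theorem A

We recall the definition of the boundary from [H14]. For a combinatorial geodesic ray $\gamma$, let $W(\gamma)$ be the set of hyperplanes it crosses. Two rays are equivalent if these sets have finite symmetric difference. The classes are ordered by
$$[\gamma]\le[\gamma']\iff W(\gamma)\setminus W(\gamma')\text{ is finite}.$$
The minimal classes are vertices of $\partial_\triangle X$, and a set of them spans a simplex if it has an upper bound.

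The definition adds further simplices only when some ray $\gamma$ has an *invisible set*. This means that $W(\gamma)\setminus\bigcup_iW(\gamma_i)$ is infinite, where the $\gamma_i$ represent the minimal classes below $[\gamma]$. We will see that this does not occur.

Keep the notation of Section 3, and identify each hyperplane with its halfspace not containing $o$. For $\varphi\in\Phi$, let $E_\varphi$ be the set of halfspaces of slope $\varphi$ that do not contain $o$. These sets partition the essential hyperplanes.

Each chain in Lemma 2 has a member containing $o$ and a member omitting $o$. So $E_\varphi$ is a nonempty finite union of tails $h_j\supsetneq h_{j+1}\supsetneq\cdots$ of such chains. In particular, it is infinite.

**Lemma 4.** *A halfspace $h$ of slope $\varphi$ contains all but finitely many members of $E_\varphi$.*

*Proof.* By the description of $E_\varphi$, it suffices to show that each halfspace $k$ of slope $\varphi$ has a translate inside $h$. For this we may translate $h$ and $k$ separately, so assume that $K\subseteq h$ and $K\cap k=\emptyset$. Write any vertex of $k$ as $tx$ with $t\in T$ and $x\in K$. Then (S1) for $k$ gives $\varphi(t)>0$, and (S1) for $h$ gives $tx\in h$. ∎

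Call $S\subseteq\Phi$ *admissible* if it is nonempty and contains no opposite pair, and put $E_S=\bigcup_{\varphi\in S}E_\varphi$. Write $\doteq$ for equality up to a finite set.

**Step 1. Every ray $\gamma$ satisfies $W(\gamma)\doteq E_S$ for some admissible $S$.**

Let $S$ be the set of slopes $\varphi$ for which $W(\gamma)\cap E_\varphi$ is infinite. By Lemma 1, $\gamma$ crosses at most $M$ inessential hyperplanes. So $S$ is nonempty and $W(\gamma)\setminus E_S$ is finite.

Let $\varphi\in S$, and let $h$ be any halfspace of slope $\varphi$. By Lemma 4, $\gamma$ has infinitely many vertices in $h$. Being geodesic, it eventually stays in $h$. This cannot also hold for $h^*$, so $-\varphi\notin S$. It also follows that $\gamma$ crosses every member of $E_\varphi$ except the finitely many that contain $\gamma(0)$.

**Step 2. Every admissible $S$ occurs.**

By Proposition 3, there is $t\in T$ with $S=\{\varphi\in\Phi:\varphi(t)>0\}$. For a vertex $x$, let $H(x)$ be the finite set of halfspaces containing $x$ but not $o$. Put
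$$L_j=\bigcap_{m\ge j}H(t^mo),\qquad L=\bigcup_{j\ge0}L_j.$$
By (S1) and (S2), the essential members of $L$ are exactly the members of $E_S$. In particular, $L$ is infinite.

By (F2), $H(x)\cap H(y)=H(z)$, where $z$ is the median of $o,x,y$. Each $L_j$ is an intersection of finite sets, hence of finitely many of them. So $L_j=H(x_j)$ for some vertex $x_j$.

Since $L_j\subseteq L_{j+1}$, a geodesic from $x_j$ to $x_{j+1}$ crosses exactly the hyperplanes in $L_{j+1}\setminus L_j$. Concatenating these geodesics gives a path $\gamma$ that crosses each member of $L$ once and crosses nothing else. Thus $\gamma$ is a geodesic ray, and $W(\gamma)=L\doteq E_S$ by Lemma 1.

**Conclusion.** The sets $E_\varphi$ are infinite and pairwise disjoint. So Steps 1 and 2 identify the ordered set of classes of rays with the admissible sets, ordered by inclusion. The minimal classes correspond to single slopes, and Step 1 then shows that there are no invisible sets.

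Hence $\partial_\triangle X$ has vertex set $\Phi$, and its simplices are the admissible sets. By Proposition 3, this complex is $Q_n$. ∎

## 6. Complements

The proofs above do not depend on this section.

**Orthogonal conjugacy.** For a crystallographic group with linear part $\theta:G\to O(n,\mathbb R)$, Hagen's definition of hyperoctahedral asks that $\theta=A\iota A^{-1}$, with $\iota$ taking values in $O(n,\mathbb Z)$. It also asks that $A\,O(n,\mathbb Z)A^{-1}\subseteq O(n,\mathbb R)$.

The second condition can always be arranged. Since $\theta(g)$ and $\iota(g)$ are orthogonal, $A^{\mathsf T}A$ commutes with every $\iota(g)$. So $A$ may be replaced by the orthogonal matrix $A(A^{\mathsf T}A)^{-1/2}$, and the two definitions agree.

**Adding dimensions.** The two applications in [H14] follow from Theorem B by linear algebra.

First, let $G$ be $n$-dimensional crystallographic, with translation subgroup $T$ and point group $P$. *For every $m\ge n|P|-n$, some semidirect product $\mathbb Z^m\rtimes G$ is crystallographic and cocompactly cubulated.*

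Indeed, $T\otimes\mathbb Q$ is a quotient of $\mathbb Q[P]^n$, and hence a direct summand by Maschke's theorem. Adding trivial summands to a complement gives an $m$-dimensional module $U$ such that $U\oplus(T\otimes\mathbb Q)$ is a permutation module. Choose a $P$-invariant lattice $\Lambda\subset U$, and apply the proof of (2)⇒(3) to $\Lambda\rtimes G$ and its subgroup $\Lambda\times T$. The resulting action on $\mathbb R^{m+n}$ is faithful, because an element with trivial linear part lies in $\Lambda\times T$, which acts faithfully.

Second, let $\Gamma=\mathbb Z^2\rtimes\mathbb Z/6$, where the generator of $\mathbb Z/6$ rotates the hexagonal lattice by $\pi/3$. *No group $\mathbb Z^m\times\Gamma$ is cocompactly cubulated.*

Indeed, the characteristic polynomial of a signed permutation matrix is a product of factors $x^k\pm1$, so its set of eigenvalues is closed under cubing. In the point group of $\mathbb Z^m\times\Gamma$, the generator has the eigenvalue $e^{i\pi/3}$ but not the eigenvalue $-1$.

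## References

[C] V. Chepoi, *Graphs of some CAT(0) complexes*, Adv. Appl. Math. 24 (2000), 125–179.

[CCT] C. H. Cashen, M. Chu and J. Tao, *Hierarchical hyperbolicity of Coxeter groups*, arXiv:2611.17426.

[CFI] I. Chatterji, T. Fernós and A. Iozzi, *The median class and superrigidity of actions on CAT(0) cube complexes*, with an appendix by P.-E. Caprace, arXiv:1212.1585.

[CS] P.-E. Caprace and M. Sageev, *Rank rigidity for CAT(0) cube complexes*, Geom. Funct. Anal. 21 (2011), 851–891.

[H14] M. F. Hagen, *Cocompactly cubulated crystallographic groups*, J. London Math. Soc. 90 (2014), 140–166; arXiv:1202.4462.

[Ha] T. Haettel, *Virtually cocompactly cubulated Artin–Tits groups*, arXiv:1509.08711.

[Ho] N. Hoda, *Crystallographic Helly groups*, arXiv:2010.07407.

[PS] H. Petyt and D. Spriano, *Unbounded domains in hierarchically hyperbolic groups*, arXiv:2007.12535.

[S] M. Sageev, *Ends of group pairs and non-positively curved cube complexes*, Proc. London Math. Soc. 71 (1995), 585–617.

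[W] D. T. Wise, *The Structure of Groups with a Quasiconvex Hierarchy*, Ann. of Math. Studies 209, Princeton University Press, 2021. The lemma number refers to the preprint, as cited in [H14].

[WW] D. T. Wise and D. J. Woodhouse, *A cubical flat torus theorem and the bounded packing property*, arXiv:1510.00365.
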